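\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\HR}{{\cal H}_R}
\newcommand{\M}{{\cal M}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Pp}{\mathfrak{p}}
\newcommand{\Li}{{\cal L}^1}
\newcommand{\pf}{\noindent{\it Proof: }}
\newcommand{\fin}{\hfill$\square$\par\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\title{Irreducible forests and comodules over the Hopf algebra of rooted trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The Hopf algebra $\HR$ of rooted trees comes from the work of Kreimer and Connes on renormalization \cite{Kreimer,Connes}. Its finite-dimensional comodules over $\mathbb{Q}$ were classified by Foissy \cite[Theorem 6.7]{Foissy}: those of a given type correspond to the orbits of a parabolic group on the reduced matrices of primitive elements. The structural reason, also found in \cite{Foissy}, is that $\HR$ is a tensor coalgebra.

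Foissy obtains both facts from the natural growth operation $\top$. He starts from the formula of Broadhurst and Kreimer \cite{Broadhurst} for the coproduct of $x\top p$ with $p$ primitive, iterates it, and shows that iterated growths are independent. Inductions along flags of subcomodules then show that nothing else occurs. The survey \cite{Rahm} follows this method, and \cite{ComPreLie} obtains the tensor coalgebra structure from a rigidity theorem for Com-PreLie bialgebras. The related freeness of the Lie algebra of rooted trees has also been proved by a spectral sequence \cite{Chapoton}, by Lyndon bracketings of labelled trees \cite{Bergeron}, and by Gr\"obner bases for operads \cite{Dotsenko}.

We give a proof of the classification in which this work is replaced by one triangular matrix. Mark a highest vertex in each forest, in any way at all, and call a forest irreducible if it is not obtained by grafting on the marked vertex of a smaller one. Keep only the terms of the coproduct whose right factor is irreducible. The resulting map is unitriangular in the basis of forests, essentially because moving a branch to a highest vertex never lowers it. This gives the tensor coalgebra structure (section 3), and the rest is linear algebra (section 4). We use no natural growth, no duality and no Lie theory. Nor do we divide, so the theorem is obtained over every field. We also get a basis of the primitive elements, with integer coefficients, indexed by the irreducible forests.

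The last two sections are complements. In section 5 we check that the representatives written with $\top$ in \cite[Theorems 5.3 and 6.6]{Foissy} are covered by our statement. In section 6 we recover two other theorems of \cite{Foissy}: the Lie algebra $\Li$ is free, and $\HR$ is isomorphic to $gr(\HR)$.

The closest antecedents of our argument concern trees with extra structure. For planar trees one can graft on an extreme leaf, and this is used in \cite{Aguiar,Planar}. For labelled trees, Bergeron and Livernet \cite{Bergeron} prove a triangularity property using the order of the labels. What is new here, as far as we know, is that the height alone is enough for unlabelled, non-planar forests (\ref{factor} and \ref{triangular}). The facts on tensor coalgebras which we reprove are classical, and the reduced matrices and the canonical flag of section 4 are taken from \cite{Foissy}.

\section{Preliminaries}

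Let $\K$ be a field. A {\it forest} is a finite disjoint union of rooted trees, taken up to isomorphism; the empty forest is written $1$. Its {\it weight} is its number of vertices. Trees grow upwards: a root has {\it height} $1$, and a child of a vertex of height $m$ has height $m+1$. We write $h(N)$ for the greatest height of a vertex of the forest $N$, with $h(1)=0$.

A {\it trunk} of $N$ is a set of vertices which contains the parent of each of its non-root elements. A trunk and its complement are both forests. For $1\leq m\leq h(N)$, the vertices of height at most $m$ form a trunk $N_{\leq m}$, called a {\it truncation} of $N$.

The Hopf algebra $\HR$ has the forests as a basis and is graded by the weight. Its product is the disjoint union and its counit $\varepsilon$ is the coefficient of $1$. Recording an admissible cut by what remains below it, we write the coproduct as
$$\Delta(N)=\sum_{R\text{ trunk of }N}(N\setminus R)\otimes R.$$
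We put $\M=Ker(\varepsilon)$ and $\Pp=Prim(\HR)$. Comodules are left comodules.

In any coalgebra, $\Delta_k$ is the iterated coproduct with $k$ factors: $\Delta_0=\varepsilon$, $\Delta_1=Id$, and $\Delta_{k+l}=(\Delta_k\otimes\Delta_l)\circ\Delta$. The {\it tensor coalgebra} of a vector space $V$ is $T(V)=\bigoplus_{k\geq0}V^{\otimes k}$, with
$$\Delta(v_1\ldots v_k)=\sum_{i=0}^k v_1\ldots v_i\otimes v_{i+1}\ldots v_k.$$
Its space of primitive elements is $V$.

\section{Irreducible forests}

In each non-empty forest $G$ we choose, once and for all, a vertex of height $h(G)$, and call it the {\it top} of $G$. No compatibility between these choices is required. We denote by $F\nearrow G$ the forest obtained by making all the roots of $F$ children of the top of $G$. In particular $1\nearrow G=G$.

\begin{defi}
\textnormal{A non-empty forest is {\it irreducible} if it is not of the form $F\nearrow G$ with $F,G\neq1$. The {\it base} $b(N)$ of a non-empty forest $N$ is its highest irreducible truncation. It exists because $N_{\leq1}$ is irreducible.}
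\end{defi}

\begin{lemma}\label{factor}
Every non-empty forest $N$ can be written in exactly one way as $F\nearrow G$ with $G$ irreducible. Moreover $G=b(N)$ and $F=N\setminus b(N)$.
\end{lemma}

\pf among the expressions $N=F\nearrow G$, which include $1\nearrow N$, take one with $G$ of least weight. Suppose that $G=E\nearrow G'$ with $E\neq1$. All the highest vertices of $G$ lie in $E$, so $F$ is grafted on a vertex of $E$. Hence $N=F'\nearrow G'$ for some forest $F'$, against minimality. So $G$ is irreducible.

Now let $N=F\nearrow G$ be any expression with $G$ irreducible. The truncation of $N$ at height $h(G)$ is $G$, with complement $F$. The higher truncations are the forests $F_{\leq m}\nearrow G$, which are reducible. So $G=b(N)$ and $F=N\setminus b(N)$.\fin

Let $V$ be the span of the irreducible forests, and let $\pi:\HR\to V$ be the projection which kills all the other forests.

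\begin{prop}\label{triangular}
The map $\theta=(Id\otimes\pi)\circ\Delta:\M\to\HR\otimes V$ is bijective.
\end{prop}

\pf by \ref{factor}, we may identify $\HR\otimes V$ with $\M$ through $F\otimes G\mapsto F\nearrow G$. Then
$$\theta(N)=\sum_{R\text{ irreducible trunk of }N}N_R,\qquad\text{where }N_R=(N\setminus R)\nearrow R.$$
The trunk $R=b(N)$ contributes $N$ itself. Let $R$ be any other irreducible trunk, and let $s(N)$ denote the sum of the heights of the vertices of $N$.

A root of $N\setminus R$ has height at most $h(R)+1$ in $N$, and exactly $h(R)+1$ in $N_R$. So no vertex is lower in $N_R$ than in $N$, and $s(N_R)\geq s(N)$. If equality holds, every vertex outside $R$ has height greater than $h(R)$ in $N$, so $R$ is an irreducible truncation of $N$. In that case the base $R$ of $N_R$ is strictly lower than the base of $N$.

List the forests of a given weight by increasing $s$ and, for equal $s$, by decreasing height of the base. We have shown that $\theta(N)$ is $N$ plus a sum of later forests. So the matrix of $\theta$ in each weight is unitriangular.\fin

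\begin{theo}\label{cofree}
Let $\Psi_k=\pi^{\otimes k}\circ\Delta_k$. Then $\Psi=\sum_{k\geq0}\Psi_k$ is a weight-preserving coalgebra isomorphism from $\HR$ onto $T(V)$.
\end{theo}

\pf as $\pi(1)=0$, the map $\Psi_k$ vanishes in weight less than $k$, so $\Psi$ is well defined. The relations $\Psi_0=\varepsilon$ and $\Psi_{k+l}=(\Psi_k\otimes\Psi_l)\circ\Delta$ say that $\Psi$ is a coalgebra morphism. For $l=1$ they show that $\Psi$ is given on $\M$ by
$$\M\xrightarrow{\ \theta\ }\HR\otimes V\xrightarrow{\ \Psi\otimes Id\ }T(V)\otimes V=\bigoplus_{k\geq1}V^{\otimes k}.$$
The first arrow is bijective by \ref{triangular}. In weight $n$, the second involves $\Psi$ only in weights less than $n$. As $\Psi(1)=1$, bijectivity follows by induction on $n$.\fin

\begin{cor}\label{phi}
The map $\pi$ restricts to an isomorphism $\Pp\to V$, and there is a coalgebra isomorphism $\Phi:T(\Pp)\to\HR$ which is the identity on $\K\oplus\Pp$.
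\end{cor}

\pf $\Psi$ maps $\Pp$ bijectively onto $Prim(T(V))=V$, and it equals $\pi$ on $\Pp$. Take $\Phi(p_1\ldots p_k)=\Psi^{-1}(\pi(p_1)\ldots\pi(p_k))$.\fin

{\it Remark:} as $\theta(p)=1\otimes\pi(p)$ for $p\in\Pp$, the elements $p_G=\theta^{-1}(1\otimes G)$, with $G$ irreducible, form a basis of $\Pp$. Their coefficients are integers, since $\theta$ has a unitriangular integer matrix.

\medskip

{\it Example:} let $l_n$ be the ladder with $n$ vertices, and let $y$ be the tree made of a root and two children. The irreducible forests of weight at most $3$ are $l_1$, $l_1^2$ and $l_1^3$. In weight $3$:
$$\begin{array}{lcrcrcrcr}
\theta(l_1^3)&=&1\otimes l_1^3&+&3\,l_1\otimes l_1^2&+&3\,l_1^2\otimes l_1&&\\
\theta(l_1l_2)&=&&&l_1\otimes l_1^2&+&l_1^2\otimes l_1&+&l_2\otimes l_1\\
\theta(y)&=&&&&&l_1^2\otimes l_1&&\\
\theta(l_3)&=&&&&&&&l_2\otimes l_1
\end{array}$$
Hence $p_{l_1^3}=l_1^3-3l_1l_2+3l_3$.

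\section{Classification of the comodules}

We fix any coalgebra isomorphism $\Phi:T(\Pp)\to\HR$ which is the identity on $\K\oplus\Pp$, for instance that of \ref{phi}. Let $C$ be a finite-dimensional vector space. For a linear map $D:C\to\Pp\otimes C$, define $D_k:C\to\Pp^{\otimes k}\otimes C$ by $D_0=Id$ and $D_{k+1}=(Id\otimes D_k)\circ D$. We call $D$ {\it nilpotent} if $D_k=0$ for large $k$.

\begin{prop}\label{param}
The formula
\begin{equation}\label{coaction}
\Delta_C=\sum_{k\geq0}(\Phi\otimes Id)\circ D_k
\end{equation}
defines a bijection from the nilpotent maps $D$ onto the $\HR$-comodule structures on $C$. A linear map $g:C\to C'$ is a comodule morphism if and only if $(Id\otimes g)\circ D=D'\circ g$.
\end{prop}

\pf a linear map $C\to\HR\otimes C$ is uniquely a finite sum $\sum(\Phi\otimes Id)\circ\delta_k$, with $\delta_k:C\to\Pp^{\otimes k}\otimes C$. The comodule axioms read $\delta_0=Id$ and $\delta_{k+l}=(Id^{\otimes k}\otimes\delta_l)\circ\delta_k$. They hold exactly when $\delta_k=D_k$ for all $k$, with $D=\delta_1$. A morphism is a map which commutes with every $D_k$, and it is enough that it commutes with $D$.\fin

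For a comodule $C\neq0$, define subcomodules $C_a$ by $C_{-1}=0$ and
$$C_a/C_{a-1}=\{x\in C/C_{a-1}\mid\Delta_{C/C_{a-1}}(x)=1\otimes x\}.$$
By (\ref{coaction}), $\Delta_C(x)=1\otimes x$ if and only if $D(x)=0$. Applying this in $C/C_{a-1}$, we get
\begin{equation}\label{flag}
C_a=D^{-1}(\Pp\otimes C_{a-1}).
\end{equation}
By induction $C_a=Ker(D_{a+1})$, so the $C_a$ eventually reach $C$. By (\ref{flag}), they increase strictly until they do: $0\subsetneq C_0\subsetneq\ldots\subsetneq C_r=C$. The {\it type} of $C$ is $(c_0,\ldots,c_r)$, where $c_a=\dim(C_a/C_{a-1})$.

\begin{defi}
\textnormal{Let $c=(c_0,\ldots,c_r)$ be a sequence of positive integers with sum $n+1$. Cut the square matrices of order $n+1$ into blocks of sizes $c_a\times c_b$. A matrix ${\cal P}$ with entries in $\Pp$ is {\it reduced of type $c$} if its block $(a,b)$ is zero for $a\geq b$ and, for $1\leq a\leq r$, its block $(a-1,a)$ has $\K$-linearly independent columns. We write $G_c$ for the group of block upper triangular matrices in $GL_{n+1}(\K)$.}
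\end{defi}

The matrix ${\cal P}$ of $D$ in a basis $(e_0,\ldots,e_n)$ is defined by $D(e_j)=\sum_i{\cal P}_{i,j}\otimes e_i$. A strictly upper triangular matrix ${\cal P}$ gives a nilpotent map, and so a comodule $C_{\cal P}$.

\begin{lemma}\label{reduced}
Let $C$ be a comodule with basis $(e_0,\ldots,e_n)$, and let $E_a$ be the span of the first $c_0+\ldots+c_a$ basis vectors. The matrix of $D$ is reduced of type $c$ if and only if $E_a=C_a$ for $0\leq a\leq r$.
\end{lemma}

\pf put $E_{-1}=0$. The zero blocks say that $D(E_a)\subset\Pp\otimes E_{a-1}$ for all $a\geq 0$. The independence of the columns then says that $D(x)\notin\Pp\otimes E_{a-2}$ for $x\in E_a\setminus E_{a-1}$ and $a\geq1$. Together they amount to $E_a=D^{-1}(\Pp\otimes E_{a-1})$ for $0\leq a\leq r$, which is the recursion (\ref{flag}).\fin

We can now prove the classification, due to Foissy for $\K=\mathbb{Q}$.

\begin{theo}\label{main}
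Let $\K$ be any field.
\begin{enumerate}
\item Every non-zero finite-dimensional $\HR$-comodule is isomorphic to some $C_{\cal P}$ with ${\cal P}$ reduced. If ${\cal P}$ is reduced of type $c$, then $C_{\cal P}$ has type $c$.
\item $G_c$ acts by conjugation on the reduced matrices of type $c$. Two reduced matrices give isomorphic comodules if and only if they have the same type $c$ and lie in the same $G_c$-orbit.
\end{enumerate}
Hence ${\cal P}\mapsto C_{\cal P}$ induces a bijection from the set ${\cal O}_c$ of these orbits onto the isomorphism classes of comodules of type $c$. The disjoint union of the ${\cal O}_c$ classifies all the non-zero finite-dimensional comodules.
\end{theo}

\pf 1. Apply \ref{param} and write $D$ in a basis adapted to the flag $(C_a)$. Both assertions follow from \ref{reduced}.

2. Conjugation by an element of $G_c$ is a change of basis which keeps the flag $(E_a)$. So it keeps the isomorphism class of the comodule and, by \ref{reduced}, the matrix stays reduced of type $c$. Conversely, let $g:C_{\cal P}\to C_{{\cal P}'}$ be an isomorphism, with ${\cal P}$ and ${\cal P}'$ reduced. By \ref{param}, ${\cal P}'=g{\cal P}g^{-1}$. As $g$ maps $(C_{\cal P})_a$ onto $(C_{{\cal P}'})_a$, lemma \ref{reduced} shows that the types agree and that $g(E_a)=E_a$ for all $a$. So $g\in G_c$.\fin

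{\it Remark:} for the map $\Phi$ of \ref{phi}, the matrix of a comodule can be read off directly. Write $\Delta_C(x)=\sum_F F\otimes A_F(x)$, where $F$ runs over the forests and $A_F\in End(C)$. Since $\pi\circ\Phi$ kills the words of length other than $1$, we get $D(x)=\sum_G p_G\otimes A_G(x)$, where $G$ runs over the irreducible forests.

\section{Comparison with natural growth}

From now on $\K=\mathbb{Q}$. We show that the comodules $C_{(p_{i,j})}$ of \cite{Foissy} are the $C_{\cal P}$ for another choice of $\Phi$.

For forests $F$ and $N$, let $F\triangleright N$ be the sum, over the vertices $v$ of $N$, of the forests obtained by grafting all the roots of $F$ on $v$. The natural growth is $F\top N=(F\triangleright N)/weight(N)$ for $N\neq1$, and $F\top1=0$. Both operations are extended bilinearly. Note that $x\triangleright1=0$, and that $1\top p=p$ for $p\in\Pp$.

\begin{prop}
Define $\Phi_\top:T(\Pp)\to\HR$ by $\Phi_\top(1)=1$ and $\Phi_\top(wp)=\Phi_\top(w)\top p$, for $w\in T(\Pp)$ and $p\in\Pp$. Then $\Phi_\top$ is a coalgebra isomorphism which is the identity on $\K\oplus\Pp$.
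\end{prop}

\pf graft $F$ on a vertex $v$ of $N$. A trunk of the result consists of a trunk $R$ of $N$ and a trunk of $F$, the latter being empty if $v\notin R$. Summing separately over $v\notin R$ and $v\in R$, we get
$$\Delta(F\triangleright N)=\sum(F\triangleright N')\otimes N''+\sum F'N'\otimes(F''\triangleright N''),$$
with the notation $\Delta(x)=\sum x'\otimes x''$. (This is the Com-PreLie compatibility of \cite{ComPreLie}.) By linearity, replace $F$ by any $x\in\HR$ and $N$ by a homogeneous $p\in\Pp$. Dividing by the weight of $p$ gives the identity of \cite{Broadhurst}:
$$\Delta(x\top p)=(x\top p)\otimes1+\sum x'\otimes(x''\top p).$$
It extends linearly to all $p\in\Pp$. In $T(\Pp)$ we have likewise $\Delta(wp)=wp\otimes1+\sum w'\otimes w''p$. By induction on the length, $\Phi_\top$ is a coalgebra morphism.

With $\Phi$ as in \ref{phi}, $f=\Phi^{-1}\circ\Phi_\top$ is a coalgebra endomorphism of $T(\Pp)$ which fixes $\K\oplus\Pp$. Its component $f_k$ with values in $\Pp^{\otimes k}$ is therefore $f_1^{\otimes k}\circ\Delta_k$, which kills the words of length less than $k$ and fixes those of length $k$. So $f(w)$ is $w$ plus shorter words, and $f$ is bijective.\fin

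Take $\Phi=\Phi_\top$ in section 4. Given primitive elements $(p_{i,j})_{1\leq i\leq j\leq n}$, let ${\cal P}$ be the strictly upper triangular matrix with ${\cal P}_{i-1,j}=p_{i,j}$. With brackets taken from the left, formula (\ref{coaction}) becomes
$$\Delta_C(e_i)=1\otimes e_i+\sum_{k\geq1}\ \sum_{0\leq a_0<\ldots<a_k=i}\left(p_{a_{k-1}+1,a_k}\top\ldots\top p_{a_0+1,a_1}\right)\otimes e_{a_0}.$$
This is the definition of $C_{(p_{i,j})}$ in \cite[Proposition 5.2]{Foissy}. So theorem \ref{main} contains Theorems 5.3, 6.6 and 6.7 of \cite{Foissy}, with the same representatives.

\section{Consequences for $\Li$ and $gr(\HR)$}

In this section only, we use the duality theorem of \cite{Connes}: the graded dual of $\HR$ is, as a graded Hopf algebra, the enveloping algebra of the Lie algebra of rooted trees $\Li$. The filtration by $deg_p$ is the flag $(C_a)$ of the comodule $(\HR,\Delta)$, and $gr(\HR)$ is the associated graded Hopf algebra. In a tensor coalgebra this flag is the filtration by length. The first paragraph of the next proof is the argument of \cite[section 8]{Foissy}.

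\begin{cor}[\protect{\cite[Theorems 8.4 and 12.4]{Foissy}}]
The Lie algebra $\Li$ is free, and there is a Hopf algebra isomorphism $\HR\to gr(\HR)$ which preserves the weight and $deg_p$.
\end{cor}

\pf by \ref{cofree}, the algebra ${\cal U}(\Li)$ is free on the graded dual of $V$. Let ${\cal A}$ be its augmentation ideal, and let $W$ be a graded complement of $[\Li,\Li]$ in $\Li$. Since ${\cal A}/{\cal A}^2\approx\Li/[\Li,\Li]$, the space $W$ generates ${\cal U}(\Li)$ and has the same dimension as $V$ in each weight. So the morphism from the free algebra $\K\langle W\rangle$ to ${\cal U}(\Li)$ is surjective and, by dimensions, bijective. It is a Hopf algebra isomorphism when $W$ is declared primitive. The primitive elements of $\K\langle W\rangle$ form the free Lie algebra on $W$, and those of ${\cal U}(\Li)$ form $\Li$ (see \cite{Bourbaki}). This proves the first assertion.

Transposing, we identify $\HR$ with the shuffle Hopf algebra on the graded dual of $W$, preserving the weight. That Hopf algebra is also graded by length, so it is isomorphic to the graded Hopf algebra of its filtration by length.\fin

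\section{Appendix}

Here are the irreducible forests of weight $n\leq6$. We write $y$ and $z$ for the trees made of a root with two and with three children. The only choice which matters in this range is the top of $l_2y$, which we take in $y$. The numbers agree with the dimensions of the spaces of primitive elements tabulated in \cite{Foissy}.
$$\begin{array}{|c|l|c|}
\hline
n&\text{irreducible forests}&\text{number}\\
\hline
1&l_1&1\\
2&l_1^2&1\\
3&l_1^3&1\\
4&l_1^4,\ l_2^2&2\\
5&l_1^5,\ l_1l_2^2,\ l_2y&3\\
6&l_1^6,\ l_1^2l_2^2,\ l_2^3,\ l_1l_2y,\ l_2z,\ y^2,\ l_3y,\ l_3^2&8\\
\hline
\end{array}$$

\end{document}
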